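\documentclass{elsarticle}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\bQ}{\overline{\mathbb{Q}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{frontmatter}
\title{On the Sairaiji--Yamauchi bound for the class numbers of the
$p^n$-division fields of elliptic curves of prime conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that an elliptic curve $E/\Q$ has Mordell--Weil rank $r$ and that its
conductor is a prime $p$. Sairaiji and Yamauchi proved that the $p$-part of the
class number of $\Q(E[p^n])$ is at least $p^{(2r-4)n}$. We give a short proof of
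their theorem from textbook facts on elliptic curves. It uses no Galois
cohomology, no classification of subgroups of $\GL_2(\F_p)$, and no bound for the
discriminant of $E$.
\end{abstract}
\begin{keyword}
elliptic curve, division field, Mordell--Weil rank, class number.
\end{keyword}
\end{frontmatter}

\section{Introduction}

For an elliptic curve with complex multiplication, Greenberg \cite{G} observed
that rational points of infinite order force the class numbers to grow along a
tower of division fields. Fukuda, Komatsu and Yamagata \cite{FKY} carried this
over to CM abelian varieties, and Sairaiji and Yamauchi \cite{SY1} to elliptic
curves of prime conductor. Our purpose is to give a simpler proof of the last
result.
\par
\bigskip
Throughout, $E$ is an elliptic curve over $\Q$ whose conductor is a prime $p$.
No elliptic curve over $\Q$ has conductor $2$, $3$ or $5$ (cf.\ \cite{Sch}), so
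$p\ge 7$. Write $E(\Q)=A\oplus E(\Q)_{\rm tors}$ with $A\simeq\Z^r$. For
$n\ge 1$ we set
$$
K_n:=\Q(E[p^n]),\qquad L_n:=K_n([p^n]^{-1}A).
$$
The extension $L_n/K_n$ is abelian of $p$-power degree. With $K_n^{\rm ur}$ the
Hilbert class field of $K_n$, let $\kappa_n$ and $t_n$ be the integers given by
$$
[L_n\cap K_n^{\rm ur}:K_n]=p^{\kappa_n},\qquad \sharp E(\Q_p)[p^n]=p^{t_n}.
$$

\begin{Thm}\label{main}
For every elliptic curve $E/\Q$ of prime conductor $p$ and every $n\ge 1$,
$$
\kappa_n\ \ge\ 2n(r-1)-2t_n\ \ge\ (2r-4)n .
$$
\end{Thm}

The inequality $\kappa_n\ge(2r-4)n$ is Theorem 1.1 of \cite{SY1}. The proof there
first obtains $\Gal(K_n/\Q)\simeq\GL_2(\Z/p^n\Z)$ from theorems of Serre. It then
determines $\Gal(L_n/K_n)$ by Bashmakov's method, passing through the infinite
tower, and finally estimates the subgroup generated by the inertia groups above
$p$. The last step needs $p\nmid\ord_p(\Delta)$ for the minimal discriminant
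$\Delta$. This is a theorem of Mestre and Oesterl\'e \cite{MO}, which rests on
modularity and level lowering. With the same ingredients, Sairaiji and Yamauchi
\cite{SY2} sharpened the bound to $2n(r-1)$, and Hiranouchi \cite{H} shortened the
local step by using the structure of $E(\Q_p)$. Both papers also treat more
general curves.

A second approach goes through Galois cohomology; see Ohshita \cite{Oh}, Prasad
and Shekhar \cite{PS}, and Dainobu \cite{D}. The closest to ours is Dainobu's,
which builds unramified extensions from the rational points that are locally
divisible by $p^n$ (see also \cite[\S 2]{DHM}). It takes as hypotheses the
irreducibility of $E[p]$ and the vanishing of $H^1(\Gal(K_n/\Q),E[p^n])$. The
vanishing is supplied by Lawson and Wuthrich \cite{LW} through the classification
of subgroups of $\GL_2(\F_p)$, and the degree of the extension is supplied by
\cite[Lemma 2.10]{Oh}.

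We take from \cite{D,DHM} the use of locally divisible points, and from \cite{H}
the use of the structure of $E(\Q_p)$. The simplification is in the global step,
where short direct arguments replace the results just quoted. Looking at the
orbits of one inertia element on the lines of $E[p]$, we find a Galois element
that acts as $-1$ on $E[p^n]$. This element and complex conjugation are enough to
bound the degree, at a fixed level $n$ and without determining any Galois group.
Three of the arguments in this step are borrowed. Lemma \ref{line} is due to Serre
\cite[\S 5.4]{Se}. Lemma \ref{div} is an explicit case of Sah's lemma (cf.\
\cite[Chap.\ V, Thm.\ 5.1]{L}). The use of eigenspaces in Lemma \ref{degree} is
adapted from Gross's account of Kolyvagin's method \cite[\S 9]{Gr}. All three are
proved in full below.
\par
\bigskip
In \S 2 we bound from below the degree of the field obtained by dividing a
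subgroup of $A$ by $p^n$. In \S 3 we choose a subgroup of small index for which
this field is unramified over $K_n$. In \S 4 we deduce Theorem \ref{main}, recover
the bound $2n(r-1)$, and give an example. In \S 5, which is not needed for the
proof, we explain how to avoid quoting the non-existence of curves of conductor
$3$ and $5$.

\section{The subextensions of $L_n$ over $K_n$}

Fix $n\ge 1$. Put $G:=\Gal(\bQ/\Q)$, let $I\subset G$ be an inertia group at $p$,
and let $\chi:G\to\F_p^\ast$ be the cyclotomic character, so that
$\chi(I)=\F_p^\ast$. We use the following standard facts.
\begin{itemize}
\item[(a)] The determinant of the action of $G$ on $E[p]$ is $\chi$, by the Weil
pairing (\cite[III.8]{Sil1}).
\item[(b)] The extension $L_n/\Q$ is unramified at every prime $\ell\ne p$, since
$E$ has good reduction there (\cite[VII.4.1, VIII.1.5]{Sil1}).
\item[(c)] In a suitable basis, $I$ acts on $E[p]$ by
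$\left(\begin{smallmatrix}\chi&\ast\\0&1\end{smallmatrix}\right)$, since $E$
becomes a Tate curve over an unramified extension of $\Q_p$
(\cite[V.3, V.5]{Sil2}).
\end{itemize}
By a \emph{line} we mean a subgroup of $E[p]$ of order $p$.

\begin{Lem}\label{line}
No line is stable under $G$.
\end{Lem}
\begin{proof}
Suppose that $C$ is a stable line, and consider the characters by which $G$ acts
on $C$ and on $E[p]/C$. Both are unramified at all primes $\ell\neq p$ by (b), and
one of them is trivial on $I$ by (c). That one is trivial on $G$ by Minkowski's
theorem. Hence every element of $G$ has the eigenvalue $1$ on $E[p]$. Applying
this to a Frobenius element at $2$, we get a point of order $p$ in $E(\Q_2)$. Its
reduction modulo $2$ still has order $p$ (\cite[VII.3.1]{Sil1}). But a Weierstrass
curve over $\F_2$ has at most $5$ rational points, and $p\ge 7$.
\end{proof}

\begin{Lem}\label{minus}
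Some element of $G$ acts on $E[p^n]$ as $-1$.
\end{Lem}
\begin{proof}
Choose $g\in I$ such that $a:=\chi(g)$ generates $\F_p^\ast$. By (c), $g$ has the
distinct eigenvalues $a$ and $1$ on $E[p]$. Let $C_a$ and $C_1$ be the eigenlines.
In a basis of eigenvectors the other $p-1$ lines are spanned by the vectors
$(a^i,1)$, so the powers of $g$ permute them transitively.

The lines $C_a$ and $C_1$ lie in the same $G$-orbit. Indeed, if their orbits were
disjoint, then by Lemma \ref{line} each orbit would contain one of the other $p-1$
lines, hence all of them, which is absurd.

Take $h\in G$ with $hC_1=C_a$. Then $g\cdot hgh^{-1}$ acts on $C_a$ as $a$ and has
determinant $a^2$, so both of its eigenvalues are $a$. Therefore both eigenvalues
of $\gamma:=(ghgh^{-1})^{(p-1)/2}$ on $E[p]$ are $-1$. The automorphism $-\gamma$
of $E[p^n]$ is thus unipotent modulo $p$. Since the kernel of
$\GL_2(\Z/p^n\Z)\to\GL_2(\F_p)$ is a $p$-group, the order of $-\gamma$ is a power
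$p^k$ of $p$. As $p^k$ is odd, $\gamma^{p^k}$ acts as $-1$.
\end{proof}

\begin{Lem}\label{div}
We have $A\cap p^nE(K_n)=p^nA$.
\end{Lem}
\begin{proof}
Let $\tau\in\Gal(K_n/\Q)$ act as $-1$ on $E[p^n]$. It is central, because
$\Gal(K_n/\Q)$ acts faithfully on $E[p^n]$. Suppose that $P=p^nT$ with $P\in A$
and $T\in E(K_n)$. For each $\sigma\in\Gal(K_n/\Q)$ the point $\sigma T-T$ lies in
$E[p^n]$, so
$$
(\sigma-1)(T+\tau T)=(1+\tau)(\sigma T-T)=0 .
$$
Thus $T+\tau T\in E(\Q)$, and $2P=p^n(T+\tau T)$ lies in $A\cap p^nE(\Q)=p^nA$.
As $p$ is odd, $P\in p^nA$. The opposite inclusion is clear.
\end{proof}

\begin{Lem}\label{degree}
Let $B$ be a group with $p^nA\subset B\subset A$, and put $M:=K_n([p^n]^{-1}B)$.
Then $[M:K_n]\ge[B:p^nA]^2$.
\end{Lem}
\begin{proof}
The field $M$ is Galois over $\Q$, so $G$ acts by conjugation on the abelian
$p$-group $H:=\Gal(M/K_n)$. For $P\in B$ choose $T$ with $p^nT=P$, and consider
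the homomorphism
$$
\delta_P:~H\to E[p^n]~:~\sigma\mapsto\sigma T-T .
$$
It does not depend on $T$, and it is additive in $P$. For $\rho\in G$, computing
with $\rho T$ in place of $T$ gives
$\delta_P(\rho\sigma\rho^{-1})=\rho\,\delta_P(\sigma)$. By Lemma \ref{div},
$\delta_P=0$ if and only if $P\in p^nA$.

Let $c\in G$ be a complex conjugation. Since $p$ is odd, we have decompositions
$$
H=H^+\times H^-,\qquad E[p^n]=V^+\oplus V^-
$$
into the parts on which $c$ acts as $+1$ and $-1$, and
$\delta_P(H^\pm)\subset V^\pm$. By (a), $c$ has determinant $-1$ on $E[p]$. So
$V^+$ and $V^-$ each meet $E[p]$ in a line, and hence they are cyclic.

Suppose that $\delta_P$ vanishes on $H^+$. Then $\delta_P(H)$ is a $G$-stable
subgroup of the cyclic group $V^-$. It must be zero, for otherwise its subgroup of
order $p$ would contradict Lemma \ref{line}. Hence $P\mapsto\delta_P|_{H^+}$
induces an injection
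$$
B/p^nA\hookrightarrow\Hom(H^+,V^+).
$$
The group on the right has order at most $\sharp H^+$, because $V^+$ is cyclic.
Thus $\sharp H^+\ge[B:p^nA]$. Exchanging the signs gives
$\sharp H^-\ge[B:p^nA]$, and the lemma follows on multiplying.
\end{proof}

\section{The points of $A$ divisible by $p^n$ over $\Q_p$}

We shall apply Lemma \ref{degree} to
$$
B_n:=A\cap p^nE(\Q_p),\qquad M_n:=K_n([p^n]^{-1}B_n).
$$

\begin{Lem}\label{unram}
The field $M_n$ is contained in $L_n\cap K_n^{\rm ur}$.
\end{Lem}
\begin{proof}
Clearly $M_n\subset L_n$. So $M_n/K_n$ is abelian of odd degree, hence unramified
at the infinite places, and by (b) it is unramified at the primes not above $p$.
Take any embedding $\bQ\to\bQ_p$. A point of $[p^n]^{-1}B_n$ is the sum of a point
of $E(\Q_p)$ and a point of $E[p^n]$. Thus $M_n$ is mapped into $\Q_p(E[p^n])$,
which is the corresponding completion of $K_n$. Hence every prime of $K_n$ above
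$p$ splits completely in $M_n$.
\end{proof}

\begin{Lem}\label{index}
We have $[A:B_n]\le p^{n+t_n}$ and $t_n\le n$.
\end{Lem}
\begin{proof}
The group $X:=E(\Q_p)$ has a subgroup of finite index isomorphic to $\Z_p$
(\cite[VII.6.3]{Sil1}). By the snake lemma, the ratio
$\sharp(X/p^nX)/\sharp X[p^n]$ does not change when $X$ is replaced by a subgroup
of finite index, so it equals $p^n$. Since $A/B_n$ embeds in $X/p^nX$, this proves
the first inequality. As $\chi$ is non-trivial on $I$, (a) shows that
$E[p]\not\subset X$. Therefore $X[p^n]$ is cyclic, and $t_n\le n$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemmas \ref{unram}, \ref{degree} and \ref{index}, in this order,
$$
p^{\kappa_n}\ \ge\ [M_n:K_n]\ \ge\ [B_n:p^nA]^2
=\left(\frac{p^{nr}}{[A:B_n]}\right)^{2}
\ \ge\ p^{2n(r-1)-2t_n}\ \ge\ p^{(2r-4)n}.
$$
Theorem \ref{main} is proved. \qed
\par
\bigskip
Information on the discriminant is needed only for the sharper bound of
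\cite{SY2,H}.

\begin{Cor}\label{sharp}
If $p\nmid\ord_p(\Delta)$, then $\kappa_n\ge 2n(r-1)$ for every $n\ge 1$.
\end{Cor}
\begin{proof}
Over an unramified extension $F$ of $\Q_p$ of degree at most two we have
$E(F)\simeq F^\ast/q^{\Z}$ with $\ord_p(q)=\ord_p(\Delta)$. Suppose that
$x\in F^\ast$ satisfies $x^p=q^m$. Taking valuations gives $p\mid m$. Since $F$
contains no primitive $p$-th root of unity, $x=q^{m/p}$. Thus $E(F)[p]=0$ and
$t_n=0$.
\end{proof}

By \cite{MO} and modularity, the hypothesis of Corollary \ref{sharp} holds for all
curves of prime conductor. For a given curve it can be read off from the equation.

\begin{Exa}
The curve $y^2+y=x^3-7x+6$, treated in {\rm\cite{SY1}}, has $\Delta=p=5077$ and
$r=3$ {\rm(\cite{BGZ})}. Corollary {\rm\ref{sharp}} gives $\kappa_n\ge 4n$, in
agreement with {\rm\cite{SY2,H}}. So the class number of $\Q(E[5077^n])$ is a
multiple of $5077^{4n}$ for every $n\ge 1$.
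\end{Exa}

\section{A note on the primes $3$ and $5$}

In \cite{SY1} the prime $p$ is taken to be odd from the outset. In that setting
one can obtain $\kappa_n\ge(2r-4)n$ without knowing that the conductors $3$ and
$5$ do not occur. We used $p\ge 7$ only in the last sentence of the proof of Lemma
\ref{line}; everywhere else it is enough that $p$ is odd. So only the case in
which $E[p]$ has a stable line remains.

In that case the first half of the proof of Lemma \ref{line}, together with (a),
shows that the composition factors of $E[p]$ are $\Z/p\Z$ and $\mu_p$. Let
$\Gamma$ be the Galois group of the maximal extension of $\Q$ unramified outside
$p$ and $\infty$. The group $H^1(\Gamma,\Z/p\Z)$ has order $p$ by the
Kronecker--Weber theorem, and so does
$H^1(\Gamma,\mu_p)\simeq\Z[1/p]^\ast\otimes\Z/p\Z$ by Kummer theory. Since
$E(\Q)/pE(\Q)$ embeds in $H^1(\Gamma,E[p])$, we get $r\le 2$. Then
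$(2r-4)n\le 0\le\kappa_n$.

\begin{thebibliography}{99}

\bibitem{BGZ} J.~P.~Buhler, B.~H.~Gross and D.~B.~Zagier,
On the conjecture of Birch and Swinnerton-Dyer for an elliptic curve of rank 3,
Math.\ Comp.\ 44 (1985), 473--481.

\bibitem{D} N.~Dainobu,
Ideal class groups of division fields of elliptic curves and everywhere unramified
rational points, arXiv:2304.05035.

\bibitem{DHM} N.~Dainobu, Y.~Hirakawa and H.~Matsumura,
Elliptic analogue of irregular prime numbers for the $p^n$-division fields of the
curves $y^2=x^3-(s^4+t^2)x$, arXiv:2205.08946.

\bibitem{FKY} T.~Fukuda, K.~Komatsu and S.~Yamagata,
Iwasawa $\lambda$-invariants and Mordell--Weil ranks of abelian varieties with
complex multiplication, Acta Arith.\ 127 (2007), 305--307.

\bibitem{G} R.~Greenberg,
Iwasawa theory---past and present, Adv.\ Stud.\ Pure Math.\ 30 (2001), 335--385.

\bibitem{Gr} B.~H.~Gross,
Kolyvagin's work on modular elliptic curves, in: $L$-functions and Arithmetic,
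London Math.\ Soc.\ Lecture Note Ser.\ 153, Cambridge Univ.\ Press, 1991, 235--256.

\bibitem{H} T.~Hiranouchi,
Local torsion primes and the class numbers associated to an elliptic curve over
$\Q$, Hiroshima Math.\ J.\ 49 (2019); arXiv:1703.08275.

\bibitem{L} S.~Lang,
Elliptic Curves: Diophantine Analysis, Springer, 1978.

\bibitem{LW} T.~Lawson and C.~Wuthrich,
Vanishing of some Galois cohomology groups for elliptic curves, in: Elliptic
Curves, Modular Forms and Iwasawa Theory, Springer, 2016; arXiv:1505.02940.

\bibitem{MO} J.-F.~Mestre and J.~Oesterl\'e,
Courbes de Weil semi-stables de discriminant une puissance $m$-i\`eme,
J.\ Reine Angew.\ Math.\ 400 (1989), 173--184.

\bibitem{Oh} T.~Ohshita,
Asymptotic lower bound of class numbers along a Galois representation,
J.\ Number Theory 211 (2020); arXiv:1805.03850.

\bibitem{PS} D.~Prasad and S.~Shekhar,
Relating the Tate--Shafarevich group of an elliptic curve with the class group,
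Pacific J.\ Math.\ 312 (2021); arXiv:1912.12928.

\bibitem{SY1} F.~Sairaiji and T.~Yamauchi,
On the class numbers of the fields of the $p^n$-torsion points of certain elliptic
curves over $\Q$, J.\ Number Theory 156 (2015); arXiv:1307.7691.

\bibitem{SY2} F.~Sairaiji and T.~Yamauchi,
On the class numbers of the fields of the $p^n$-torsion points of elliptic curves
over $\Q$, J.\ Th\'eor.\ Nombres Bordeaux 30 (2018); arXiv:1603.01296.

\bibitem{Sch} R.~Schoof,
Abelian varieties over $\Q$ with bad reduction in one prime only,
Compos.\ Math.\ 141 (2005), 847--868.

\bibitem{Se} J.-P.~Serre,
Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques,
Invent.\ Math.\ 15 (1972), 259--331.

\bibitem{Sil1} J.~H.~Silverman,
The Arithmetic of Elliptic Curves, 2nd ed., Grad.\ Texts in Math.\ 106, Springer,
2009.

\bibitem{Sil2} J.~H.~Silverman,
Advanced Topics in the Arithmetic of Elliptic Curves, Grad.\ Texts in Math.\ 151,
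Springer, 1994.

\end{thebibliography}

\end{document}
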